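# A topological Hadwiger theorem for graphs of stability number two

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parameter $\sigma$ of van der Holst and Pendavingh extends planarity and linkless embeddability to all dimensions: a graph is planar if and only if $\sigma\le 3$, and has a flat embedding in 3-space if and only if $\sigma\le 4$. For a graph $G$ on $n$ vertices we prove the following.

(i) If $G$ has no three pairwise nonadjacent vertices, then $\chi(G)\le\sigma(G)+1$. The corresponding conjectures of Hadwiger and of Colin de Verdière were recently disproved in this very class.

(ii) Under the same hypothesis $\sigma(G)\ge n-2\omega(G)$, where $\omega(G)$ is the clique number.

(iii) For every graph, $\sigma(G)+\sigma(\overline G)\ge n-2$, and this is best possible. This is the topological form of the graph complement conjecture of Kotlov, Lovász and Vempala.

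## 1. Introduction

Graphs are finite, simple and nonnull. We write $\overline G$ for the complement of $G$, and $\alpha,\omega,\chi$ for the stability, clique and chromatic numbers. A nonempty set of vertices is *connected* or *disconnected* according as the subgraph it induces is.

A *closure* of $G$ is a CW-complex $C$ with 1-skeleton $G$ such that, for every connected set $A$, the subcomplex $C[A]$ of cells with all their vertices in $A$ is contractible. A map $C\to\mathbb R^k$ is *even* if any two cells with no common vertex, of dimensions $i$ and $j$, have disjoint images when $i+j<k$ and have even intersection number when $i+j=k$. The least $k$ for which a closure has an even map is denoted by $\sigma(G)$. The definition and the following theorem are due to van der Holst and Pendavingh [6].

**(1.1)** *The parameter $\sigma$ does not increase under taking minors, and $\sigma(K_t)=t-1$. A graph is a subgraph of a path, is outerplanar, is planar, or has a flat embedding if and only if $\sigma\le1,2,3,4$, respectively. If a graph has an edge, then adding a vertex adjacent to all the others increases $\sigma$ by one.*

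Robertson, Seymour and Thomas [16] showed that a graph has a flat embedding exactly when it has a linkless one. They also proved Hadwiger's conjecture for graphs with no $K_6$ minor [17], and so linklessly embeddable graphs are 5-colourable. Thus
$$\chi(G)\le\sigma(G)+1 \tag{$*$}$$
holds whenever $\sigma(G)\le4$, and it is natural to ask whether it always holds.

Until recently $(*)$ was a consequence of two standing conjectures. Let $h(G)$ be the order of the largest complete minor of $G$, and let $\mu(G)$ be Colin de Verdière's invariant [3]. Then
$$h(G)-1\le\mu(G)\le\sigma(G),$$
the second inequality being a theorem of Kaluža and Tancer [7]. Hadwiger conjectured that $\chi\le h$, and Colin de Verdière that $\chi\le\mu+1$. Graphs with $\alpha\le2$ were long regarded as the test case [15, 19]. For them Hadwiger's conjecture predicts $h\ge n/2$, while Duchet and Meyniel [4] proved $h\ge n/3$. In September 2026 both conjectures were disproved by graphs with $\alpha\le2$ [13, 14]. Our main result is that $(*)$ survives in this class, with no error term.

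**(1.2)** *If $\alpha(G)\le2$, then $\chi(G)\le\sigma(G)+1$.*

We do not prove $(*)$ for all graphs; see the end of Section 5. Chudnovsky and Seymour [2] found the required complete minor when $\alpha\le2$ and there is a clique on about a quarter of the vertices. The next theorem covers exactly the remaining range.

**(1.3)** *If $G$ has $n$ vertices and $\alpha(G)\le2$, then $\sigma(G)\ge n-2\omega(G)$.*

So when cliques are small, $\sigma$ is nearly $n$, although a complete minor on $n/2$ vertices need not exist.

The same method answers a question about complements. Kotlov, Lovász and Vempala [8] conjectured that $\mu(G)+\mu(\overline G)\ge n-2$. We prove this inequality with $\sigma$ in place of $\mu$.

**(1.4)** *Every graph $G$ on $n$ vertices satisfies $\sigma(G)+\sigma(\overline G)\ge n-2$. For all integers $a,b\ge1$ there is a graph on $a+b+2$ vertices with $\sigma(G)=a$ and $\sigma(\overline G)=b$.*

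For $n=9$ this contains the theorem of Battle, Harary and Kodama [1] and Tutte [20] that $G$ or $\overline G$ is nonplanar. For $n=11$ it says that $G$ or $\overline G$ has no linkless embedding, which Odeneal, Naimi, Pavelescu and Pavelescu [12] established by a computer search.

## 2. Height

All homology and cohomology has coefficients in $\mathbb Z_2$. Let $X$ be a cell complex with a free cellular involution $T$, and let $w\in H^1(X/T)$ be the class of the double cover. The *height* $\operatorname{ht}(X)$ is the largest $d$ with $w^d\ne0$; the empty complex has height $-1$. If there is an equivariant map $X\to Y$, then $\operatorname{ht}(X)\le\operatorname{ht}(Y)$. The antipodal $d$-sphere has height $d$. A poset is identified with its order complex.

The three lemmas of this section are standard (see [10, 21]), and we include their short proofs.

**(2.1)** *Let the vertices of a simplicial complex $X$ with a free involution be partitioned into two invariant sets, inducing subcomplexes $X_1,X_2$. Then $\operatorname{ht}(X)\le\operatorname{ht}(X_1)+\operatorname{ht}(X_2)+1$.*

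*Proof.* The open sets $X-X_2$ and $X-X_1$ cover $X$, and they deformation retract equivariantly onto $X_1$ and $X_2$. The class $w^{\operatorname{ht}(X_1)+1}$ vanishes on the quotient of the first, and $w^{\operatorname{ht}(X_2)+1}$ vanishes on the quotient of the second. Hence their product is zero. ∎

**(2.2)** *The join of two nonempty simplicial complexes with free involutions satisfies $\operatorname{ht}(X*Y)\ge\operatorname{ht}(X)+\operatorname{ht}(Y)+1$.*

*Proof.* We use Yang's criterion [21]: $\operatorname{ht}(X)\ge d$ if and only if there are $i$-chains $c_i$ $(0\le i\le d)$ such that $c_0$ has an odd number of vertices and $\partial c_i=(1+T)c_{i-1}$ for $i\ge1$.

Take such chains $c_0,\dots,c_d$ in $X$ and $c'_0,\dots,c'_e$ in $Y$. Then $z=(1+T)c_d$ is an invariant reduced cycle, and
$$c_0,\dots,c_d,\ z*c'_0,\dots,z*c'_e$$
satisfy the criterion in $X*Y$. ∎

**(2.3)** *Let a finite 2-group $\Gamma$ act freely and simplicially on a finite simplicial complex $X$. If $H_i(X)=0$ for all $i>d$, then $H^i(X/\Gamma)=0$ for all $i>d$.*

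*Proof.* The quotient map is a composition of double covers, so we may assume that $|\Gamma|=2$. The Gysin sequence
$$H^i(X)\longrightarrow H^i(X/\Gamma)\xrightarrow{\ w\ }H^{i+1}(X/\Gamma)$$
shows that multiplication by $w$ is injective in every degree $i>d$. Since $X/\Gamma$ is finite-dimensional, these groups vanish. ∎

## 3. Connected sets

Let $V$ be a set of $n$ elements and let $\mathcal F$ be a family of nonempty subsets of $V$. We denote by $P(\mathcal F)$ the poset of ordered pairs $(A,B)\neq(\emptyset,\emptyset)$ of disjoint members of $\mathcal F\cup\{\emptyset\}$, ordered by inclusion in both coordinates. We denote by $P_0(\mathcal F)$ the subposet of pairs with $A$ and $B$ both nonempty. Exchanging the coordinates is a free involution of both.

The pairs with an empty coordinate form a subposet that maps equivariantly to $S^0$. So (2.1) gives

**(3.1)** $\ \operatorname{ht}P(\mathcal F)\le\operatorname{ht}P_0(\mathcal F)+1$.

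The next lemma is a form of Sarkaria's inequality [10, 18]. The families in it need not be closed upwards or downwards.

**(3.2)** *If the nonempty subsets of $V$ are partitioned into two families $\mathcal F_1,\mathcal F_2$, then*
$$n\le\operatorname{ht}P(\mathcal F_1)+\operatorname{ht}P(\mathcal F_2)+2.$$

*Proof.* For a family $\mathcal F$, let $J(\mathcal F)$ be the simplicial complex with vertex set $\mathcal F\times\{+,-\}$ whose simplices are the sets
$$(\mathcal A\times\{+\})\cup(\mathcal B\times\{-\}),$$
where $\mathcal A,\mathcal B$ are chains in $\mathcal F$, not both empty, and $\bigcup\mathcal A$ is disjoint from $\bigcup\mathcal B$. Sending this simplex to $(\bigcup\mathcal A,\bigcup\mathcal B)$ is an equivariant order-preserving map from the face poset of $J(\mathcal F)$ to $P(\mathcal F)$. Hence $\operatorname{ht}J(\mathcal F)\le\operatorname{ht}P(\mathcal F)$.

When $\mathcal F$ consists of all nonempty subsets, $J(\mathcal F)$ is a subdivision of the boundary of the $n$-dimensional cross-polytope, and so has height $n-1$. Its vertex set is partitioned by the induced subcomplexes $J(\mathcal F_1)$ and $J(\mathcal F_2)$. The result follows from (2.1). ∎

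Let $\mathcal C(G)$ be the family of connected sets of $G$, and define
$$s(G)=\operatorname{ht}P(\mathcal C(G)).$$
All our lower bounds will be proved for $s$. They pass to $\sigma$ by the following restatement of the van Kampen obstruction used in [6, 7]. The idea of applying a Borsuk–Ulam theorem to pairs of disjoint connected subgraphs goes back to Lovász and Schrijver [9].

**(3.3)** *Every graph satisfies $s(G)\le\sigma(G)$.*

*Proof.* Let $k=\sigma(G)$, and let $f:C\to\mathbb R^k$ be an even map of a closure. Let $\widetilde C\subseteq C\times C$ be the union of the products of pairs of cells with no common vertex. The involution $T$ exchanges the two factors.

The map $(x,y)\mapsto f(x)-f(y)$ is antipodal and has no zero on the $(k-1)$-skeleton of $\widetilde C$. Its mod 2 obstruction cochain on $\widetilde C/T$ represents $w^k$. The value of this cochain on a product of two cells is their intersection number, which is even. Therefore $\operatorname{ht}(\widetilde C)\le k-1$.

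To a chain of $P_0(\mathcal C(G))$ with largest element $(A,B)$ assign the contractible subcomplex $C[A]\times C[B]$ of $\widetilde C$. This assignment is equivariant and preserves inclusions. Extending over one orbit of simplices at a time, we obtain an equivariant map $P_0(\mathcal C(G))\to\widetilde C$. Thus $\operatorname{ht}P_0(\mathcal C(G))\le k-1$, and (3.1) completes the proof. ∎

*Proof of (1.4).* A set that is disconnected in $G$ is connected in $\overline G$. Apply (3.2) with $\mathcal F_1=\mathcal C(G)$. Since $\mathcal F_2\subseteq\mathcal C(\overline G)$, we obtain
$$n\le s(G)+s(\overline G)+2,$$
and the inequality follows from (3.3).

For the second assertion, start with the path on four vertices, which is self-complementary and has $\sigma=1$. Adding an isolated vertex to a graph with an edge does not change $\sigma$, because the new vertex can be mapped outside the image of an even map. By (1.1), adding a vertex adjacent to all the others therefore increases $\sigma(G)$ by one and leaves $\sigma(\overline G)$ unchanged. Adding an isolated vertex has the opposite effect. Perform the first operation $a-1$ times and the second $b-1$ times. ∎

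We need three more properties of $s$. The *join* $G_1\vee G_2$ is obtained from the disjoint union of $G_1$ and $G_2$ by adding all edges between them.

**(3.4)**

*(i) If $G'$ is a subgraph of $G$, then $s(G')\le s(G)$.*

*(ii) If $G$ has a $K_t$ minor, then $s(G)\ge t-1$.*

*(iii) $s(G_1\vee G_2)+1\ge(s(G_1)+1)+(s(G_2)+1)$.*

*Proof.* Part (i) holds because $\mathcal C(G')\subseteq\mathcal C(G)$.

For (ii), the poset $P(\mathcal C(K_t))$ is the face poset of the boundary of a cross-polytope, and has height $t-1$. Replacing each vertex of $K_t$ by its branch set maps this poset equivariantly into $P(\mathcal C(G))$.

For (iii), adjoin the least element $(\emptyset,\emptyset)$ to each poset $P(\mathcal C(G_i))$, take the product, and remove its least element. The result is equivariantly homeomorphic to $P(\mathcal C(G_1))*P(\mathcal C(G_2))$. The rule
$$((A_1,B_1),(A_2,B_2))\mapsto(A_1\cup A_2,\,B_1\cup B_2)$$
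maps it into $P(\mathcal C(G_1\vee G_2))$, because a set meeting both $G_1$ and $G_2$ is connected in the join. Now apply (2.2). ∎

## 4. Disconnected sets

Throughout this section $G$ is a graph with $\alpha(G)\le2$, and $\omega=\omega(G)$. Two disjoint sets are *anticomplete* if no edge joins them. For a nonempty set $K$, let $M(K)$ be the set of vertices outside $K$ that have no neighbour in $K$. The hypothesis on $\alpha$ says precisely that every set $M(K)$ is a clique. In particular, a disconnected set has exactly two components, and both are cliques.

Let $\mathcal D$ be the family of disconnected sets. By (3.2), a lower bound for $s(G)$ will follow from an upper bound for the height of $P_0(\mathcal D)$. We obtain this by passing to the cover on which the components are labelled.

Write $\Delta(K)$ for the simplex with vertex set $K$. Let $X$ be the cell complex with one cell
$$\Delta(K)\times\Delta(K')\times\Delta(L)\times\Delta(L')$$
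for each quadruple $(K,K',L,L')$ of pairwise disjoint nonempty sets such that $K$ is anticomplete to $K'$ and $L$ is anticomplete to $L'$. All four sets are cliques.

The dimension of $X$ can be close to $4\omega$. We show that its homology vanishes above about half of that. The first step, forgetting $K'$ and $L'$, is modelled on the familiar passage from a box complex to a neighbourhood complex [10].

**(4.1)** *If $\omega\ge3$, then $H_i(X)=0$ for all $i\ge2\omega-2$.*

*Proof.* Let $X_p$ be the subcomplex formed by the cells with $|K|+|L|\le p$. Then $X=X_{2\omega}$.

For disjoint nonempty sets $K,L$, put $A=M(K)-L$ and $B=M(L)-K$. Let $F(K,L)$ be the complex of cells $\Delta(K')\times\Delta(L')$, where $K'\subseteq A$ and $L'\subseteq B$ are disjoint and nonempty. The relative chain complex of $(X_p,X_{p-1})$ is the direct sum of the chain complexes of the $F(K,L)$ with $|K|+|L|=p$, with degrees raised by $p-2$. We consider only the pairs for which $F(K,L)$ is nonempty. For these, $K$ and $L$ are cliques.

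**(1)** *If $A\ne B$, then $F(K,L)$ has the homology of a point.*

By symmetry we may assume that some vertex lies in $B-A$. For each nonempty $K'\subseteq A$, the possible sets $L'$ are then the faces of the nonempty simplex $\Delta(B-K')$. Filtering by $|K'|$, we see that the projection $F(K,L)\to\Delta(A)$ is an isomorphism in homology. This proves (1).

**(2)** *If $A=B$, then $p\le\omega$, and $F(K,L)$ contributes to $H_*(X_p,X_{p-1})$ only in degrees at most $2\omega-4$.*

A vertex of $A$ has no neighbour in $K\cup L$. Hence $K\cup L$ is a clique, and $p\le\omega$. The set $A$ is also a clique, so $\dim F(K,L)\le|A|-2\le\omega-2$. This proves (2).

By (1) and (2), $H_i(X_{2\omega-1})=0$ for $i\ge2\omega-2$. Moreover, $H_*(X,X_{2\omega-1})$ is concentrated in degree $2\omega-2$. It has a basis indexed by the pairs $(K,L)$ with $|K|=|L|=\omega$ and $F(K,L)$ nonempty. Therefore $H_i(X)=0$ for $i>2\omega-2$, and $H_{2\omega-2}(X)$ embeds in this relative group.

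Suppose that a cycle $z$ represents a nonzero element of $H_{2\omega-2}(X)$. Consider the projection
$$\pi:X\to\Delta(V(G))\times\Delta(V(G))$$
that forgets $K'$ and $L'$. The cycle $\pi_*z$ is a sum of cells $\Delta(K)\times\Delta(L)$ with $|K|=|L|=\omega$. The coefficient of each such cell is the coordinate of $z$ at the basis element $(K,L)$. Thus $\pi_*z\ne0$.

Choose a cell $\Delta(K)\times\Delta(L)$ of $\pi_*z$. For each $v\in K$, the face $\Delta(K-\{v\})\times\Delta(L)$ must cancel in the boundary. So $\pi_*z$ contains a cell $\Delta(K_v)\times\Delta(L)$ with $K_v\cap K=K-\{v\}$. The $\omega+1$ sets $K$ and $K_v$ $(v\in K)$ are distinct.

Each of these sets occurs as the first coordinate of a cell of $X$. Hence there are vertices $x\in M(K)$ and $x_v\in M(K_v)$. The non-neighbours of any vertex form a clique, and $K$ and $K_v$ are maximum cliques. Consequently
$$M(\{x\})=K,\qquad M(\{x_v\})=K_v\quad(v\in K).$$
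In particular, the $\omega+1$ vertices $x$ and $x_v$ $(v\in K)$ are distinct.

Since $\omega\ge3$, any two of the sets $K,K_v$ have a common element. So any two of these $\omega+1$ vertices have a common non-neighbour, and they are adjacent because $\alpha(G)\le2$. They form a clique of size $\omega+1$, a contradiction. ∎

**(4.2)** *If $\omega\ge3$, then $\operatorname{ht}P_0(\mathcal D)\le2\omega-3$.*

*Proof.* Let $\Gamma_0$ be the group of order four generated by the exchanges $K\leftrightarrow K'$ and $L\leftrightarrow L'$. Let $\Gamma$ be the group of order eight generated by $\Gamma_0$ and $(K,K')\leftrightarrow(L,L')$. No nonidentity element of $\Gamma$ fixes a cell of $X$, since the four sets are disjoint and nonempty. Thus $\Gamma$ acts freely on the barycentric subdivision of $X$.

The map
$$(K,K',L,L')\mapsto(K\cup K',\,L\cup L')$$
sends the face poset of $X$ onto $P_0(\mathcal D)$, and its fibres are the orbits of $\Gamma_0$. A disconnected subset of $K\cup K'$ meets both cliques, and its components are its intersections with them; the same holds for $L\cup L'$. Hence a chain of $P_0(\mathcal D)$ lifts uniquely once a lift of its largest element is chosen.

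It follows that $P_0(\mathcal D)$ is homeomorphic to $X/\Gamma_0$, and that its quotient by the involution is $X/\Gamma$. By (4.1) and (2.3), $H^{2\omega-2}(X/\Gamma)=0$. In particular $w^{2\omega-2}=0$. ∎

**(4.3)** *If $G$ has $n$ vertices and $\alpha(G)\le2$, then $s(G)\ge n-2\omega$.*

*Proof.* If $\omega=1$, then $n\le2$, and the assertion holds because $s(G)\ge0$. If $\omega=2$, then $n\le5$ by Ramsey's theorem, and $s(G)\ge1$ by (3.4)(ii). If $\omega\ge3$, then (3.2), (3.1) and (4.2) give
$$n\le s(G)+\operatorname{ht}P(\mathcal D)+2\le s(G)+(2\omega-2)+2.\qquad∎$$

Theorem (1.3) follows from (4.3) and (3.3).

## 5. Main theorem

We use the following theorem of Chudnovsky and Seymour [2], stated here only for an odd number of vertices.

**(5.1)** *Let $G$ have $n$ vertices, where $n$ is odd, and let $\alpha(G)\le2$. If $\omega(G)\ge(n+3)/4$, then $G$ has a complete minor on $(n+1)/2$ vertices.*

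**(5.2)** *If $G$ has $n$ vertices and $\alpha(G)\le2$, then $s(G)+1\ge\lceil n/2\rceil$.*

*Proof.* If $n$ is even we may delete a vertex, by (3.4)(i). So let $n=2k-1$. If $\omega(G)\ge(n+3)/4$, the result follows from (5.1) and (3.4)(ii). Otherwise $2\omega(G)<k+1$, so $2\omega(G)\le k$. Then (4.3) gives
$$s(G)\ge(2k-1)-k=k-1.\qquad∎$$

The passage from the number of vertices to the chromatic number is parallel to the one for minors in [15], with (3.4)(iii) supplying the behaviour under joins.

*Proof of (1.2).* Every colour class has at most two vertices. Hence $\chi(G)=n-\nu$, where $\nu$ is the size of a largest matching of $\overline G$. By the Tutte–Berge formula there is a set $Z\subseteq V(G)$ such that
$$\nu=|Z|+\sum_{i=1}^r\lfloor|V_i|/2\rfloor,$$
where $V_1,\dots,V_r$ are the vertex sets of the components of $\overline G-Z$. Therefore
$$\chi(G)=\sum_{i=1}^r\lceil|V_i|/2\rceil.$$

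The graph $G-Z$ is the join of the induced subgraphs $G[V_i]$, each of which has stability number at most two. By (3.3), (3.4) and (5.2),
$$\sigma(G)+1\ \ge\ s(G-Z)+1\ \ge\ \sum_{i=1}^r\bigl(s(G[V_i])+1\bigr)\ \ge\ \sum_{i=1}^r\lceil|V_i|/2\rceil\ =\ \chi(G).\qquad∎$$

We record two consequences. A graph is *claw-free* if it has no induced $K_{1,3}$.

**(5.3)**

*(i) If $\alpha(G)\le2$, then the list chromatic number of $G$ is at most $\sigma(G)+1$.*

*(ii) Every claw-free graph on $n$ vertices has a stable set of size at least $n/(\sigma(G)+1)$.*

*Proof.* Noel, Reed and Wu [11] proved that the list chromatic number equals $\chi$ when $n\le2\chi+1$. If $\alpha\le2$ then $n\le2\chi$, and so (i) follows from (1.2).

For (ii), by (1.1) it suffices to treat each component. If $\alpha\le2$, use (1.2). Fradkin [5] proved that a connected claw-free graph with $\alpha\ge3$ has a complete minor on at least $n/\alpha$ vertices, and this settles the other case by (1.1). ∎

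We close with what is not proved here. We do not know whether $(*)$ holds for all graphs, or even whether $n\le\alpha(G)(\sigma(G)+1)$ always holds. Lemma (3.2) applies to every graph, but Section 4 depends on the fact that a disconnected set consists of exactly two cliques. Already for $\alpha=3$, components can merge while the set remains disconnected, and labelling them no longer gives a covering space. Also, (1.4) does not imply the conjecture of [8], since $\mu$ can be smaller than $\sigma$.
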